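\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}

\title[Powers of tight Hamilton cycles by first fit]{Powers of tight Hamilton cycles and spanning hypertrees by first fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pavez-Sign\'e, Sanhueza-Matamala and Stein that, for $r\ge k\ge2$, minimum codegree $(1-(\binom{r-1}{k-1}+\binom{r-2}{k-2})^{-1})n+o(n)$ forces the $(r-k+1)$th power of a tight Hamilton cycle in an $n$-vertex $k$-uniform hypergraph. Hypergraph regularity and matching theory are replaced by a first-fit rule on a random ordering of the vertices. The only results used without proof are the inequalities of Jensen and Hoeffding.

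The same tools also yield their companion theorem on spanning hypergraphs of bounded tree-width.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Powers of tight Hamilton cycles}
Which minimum degree forces a given spanning subgraph? For Hamilton cycles in $n$-vertex graphs the answer is $n/2$, by Dirac's theorem~\cite{Dirac}. For the $(r-1)$th power of a Hamilton cycle, P\'osa and Seymour predicted the answer $(1-1/r)n$, and Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS98} proved this for large $n$.

For a $k$-uniform hypergraph, or \emph{$k$-graph}, $H$, the \emph{minimum codegree} $\delta(H)$ is the least number of edges containing a set of $k-1$ vertices. A \emph{clique} is a vertex set all of whose $k$-subsets are edges. We say that $H$ contains the \emph{$(r-k+1)$th power of a tight Hamilton cycle} if $V(H)$ has a cyclic ordering in which any $r$ consecutive vertices form a clique. Throughout, we put
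\[ D=\binom{r-1}{k-1}+\binom{r-2}{k-2}. \]
Our main purpose is a simple proof of the following result.

\begin{theorem}[Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS}]\label{thm:cycle}
Let $r\ge k\ge2$ and $\alpha>0$, and let $n$ be sufficiently large. If an $n$-vertex $k$-graph $H$ satisfies
\begin{equation}\label{eq:degree}
\delta(H)\ge(1-1/D+\alpha)n,
\end{equation}
then it contains the $(r-k+1)$th power of a tight Hamilton cycle.
\end{theorem}

The case $r=k$ is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and the case $(r,k)=(4,3)$ to Bedenknecht and Reiher~\cite{BR}. In the latter case, Bandyopadhyay, Lo and Mycroft~\cite{BLM} have since lowered the constant from $4/5$ to $7/9$, using hypergraph regularity.

\subsection{Hypergraphs of bounded tree-width}
An \emph{$r$-tree} is an $r$-graph grown from a single edge, its \emph{root}, by adding edges one at a time. Each added edge arises from an earlier one, its \emph{parent}, by replacing one vertex with a \emph{new vertex} that has not appeared before. A $k$-graph $G$ \emph{admits} an $r$-tree $T$ if $V(G)\subseteq V(T)$ and each edge of $G$ lies in an edge of $T$. Such a $G$ has tree-width less than $r$. Write $\Delta_1(T)$ for the maximum vertex degree of $T$. We also prove the second main result of~\cite{PSS}.

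\begin{theorem}[Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS}]\label{thm:tree}
Let $r\ge k\ge2$, $\Delta\in\mathbb N$ and $\alpha>0$, and let $n$ be sufficiently large. An $n$-vertex $k$-graph $H$ satisfying~\eqref{eq:degree} contains every $n$-vertex $k$-graph $G$ that admits an $r$-tree $T$ with $\Delta_1(T)\le\Delta$.
\end{theorem}

\subsection{Earlier proofs}
We know of two earlier proofs of Theorem~\ref{thm:cycle} in full generality. In~\cite{PSS} it is deduced from Theorem~\ref{thm:tree}. That proof uses regular slices~\cite{ABCM}, the hypertree embedding machinery of~\cite{PSStrees}, and external tiling results, namely those of Keevash and Mycroft~\cite{KM} and of Coulson, Keevash, Perarnau and Yepremyan~\cite{CKPY} (a substitute for these last two is sketched there). Lang and Sanhueza-Matamala~\cite{LS} obtain Theorem~\ref{thm:cycle} from their much more general hypergraph bandwidth theorem. They avoid regularity and absorption, and instead develop a theory of Hamilton frameworks, blow-up covers and allocation.

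The proof below needs none of this machinery, and it uses no fractional matchings or nibble. Its main new ingredient is the first-fit argument of Section~\ref{sec:matching}, which covers almost all vertices with blow-ups of cliques by means of a single double count.

Several other ideas are borrowed. The plan of absorbing, covering and connecting, with absorbers selected at random, is that of~\cite{RRS}. The absorbers themselves are essentially those of~\cite{BR,PSS,PSStrees}, and cutting a hypertree into pieces whose first levels serve as connections follows~\cite{PSStrees,PSS}. The greedy choice of an early clique in a vertex ordering comes from Keevash and Mycroft~\cite[Lemma~3.6]{KM}, who combine it with Farkas' lemma to obtain a fractional matching. The recursion in Lemma~\ref{lem:switch} is a form of the induction on links in~\cite[Lemma~4.1]{DRRS} and~\cite{PRRS}. Finally, complete blow-ups take the place of regular tuples already in~\cite{Lang,LS}; see also~\cite{WW} for graphs.

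\section{Proof overview}
As in~\cite{PSS}, we work in the $r$-graph $K$ on $V(H)$ whose edges are the $r$-vertex cliques of $H$. We need a tight Hamilton cycle in $K$ for Theorem~\ref{thm:cycle}, and a copy of a spanning $r$-tree for Theorem~\ref{thm:tree}. There are three ingredients.
\begin{enumerate}
\item \emph{Connections.} Any ordered edge of $K$ can be turned into any other in $2^r-1$ steps, each changing at most one coordinate. Writing these edges one after another gives a tight walk, and cloning repeated vertices makes it a path (Section~\ref{sec:connections}).
\item \emph{Almost perfect box matching.} Order the vertices at random, and repeatedly remove a complete $r$-partite subgraph of $K$ built from the earliest available vertices. If $w$ vertices have been removed so far, the next ones have average position at most $w+o(n)$. So the sum of all removed positions is almost as small as possible, which forces them to almost fill an initial segment (Section~\ref{sec:matching}).
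\item \emph{Absorbers.} A small random family of local configurations takes in the remaining vertices.
\end{enumerate}
The proof of Theorem~\ref{thm:cycle} is completed in Section~\ref{sec:cycle} and involves no hypertrees. Section~\ref{sec:tree} is needed only for Theorem~\ref{thm:tree}.

\section{Tools}
From now on we fix $r$, $k$, $\alpha$ and an $n$-vertex $k$-graph $H$ satisfying~\eqref{eq:degree}, with vertex set $V$ and clique $r$-graph $K$. We write $a\ll b$ if $a$ is positive and sufficiently small in terms of $b$, $r$ and $\alpha$. We always take $n$ large in terms of all constants. A \emph{tight path} in $K$ is a sequence of at least $r$ distinct vertices in which any $r$ consecutive ones form an edge, and \emph{tight cycles} are defined likewise.

\subsection{Extending cliques}
For a clique $Q$, let $N(Q)$ be the set of vertices $v\notin Q$ for which $Q\cup\{v\}$ is a clique. Note that all sets of fewer than $k$ vertices are cliques. The codegree condition is used only in the next lemma, whose two counts also appear in~\cite{PSS}.

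\begin{lemma}\label{lem:degree}
Let $Q,Q'$ be cliques of the same size $j<r$ with $|Q\setminus Q'|\le1$. Then
\begin{enumerate}
\item\label{it:common} $|N(Q)\cap N(Q')|\ge\alpha n$, and
\item\label{it:single} $|V\setminus N(Q)|\le\frac jr(1-\alpha)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex outside $Q$ lies in $N(Q)$ if it forms an edge with every $(k-1)$-subset of $Q$, and each such subset rules out at most $(1/D-\alpha)n$ vertices. There are at most $\binom{r-1}{k-1}$ such subsets in $Q$, and at most $\binom{r-2}{k-2}$ further ones in $Q'$. As $D\ge2$, we get $|N(Q)\cap N(Q')|\ge D\alpha n-r\ge\alpha n$. Moreover,
\[ \binom j{k-1}\le\frac j{k-1}\binom{r-2}{k-2}=\frac{jD}{r+k-2}\le\frac{jD}r, \]
so $|V\setminus N(Q)|\le j+\frac jr(1-D\alpha)n\le\frac jr(1-\alpha)n$.
\end{proof}

Let $\mathcal N$ be the family of all sets $N(Q)\cap N(Q')$ with $Q,Q'$ as in the lemma, where $Q=Q'$ is allowed. Then $|\mathcal N|\le n^{2r}$. Call $R\subseteq V$ \emph{rich} if $|R|\ge\sqrt n$ and $|N\cap R|\ge\alpha|R|/10$ for all $N\in\mathcal N$. By~\ref{it:common}, every set that omits at most $\alpha n/2$ vertices is rich.

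\subsection{Concentration}
We use Hoeffding's inequality~\cite{Hoeffding}: if $X$ is binomial or hypergeometric with at most $n$ trials, then $\Pr[X\le\E X-s]\le\exp(-2s^2/n)$ for all $s>0$.

\begin{lemma}\label{lem:sample}
Let $\nu\ll\gamma,1/t$. Suppose we are given at most $n^r$ families, each consisting of at least $\gamma n^t$ tuples of $t$ distinct vertices. Then their union contains a set of at most $\nu n$ pairwise disjoint tuples that includes at least $\nu^2n$ members of each family.
\end{lemma}

\begin{proof}
Draw $\lfloor\nu n\rfloor$ tuples from $V^t$ uniformly and independently. Keep a tuple if it belongs to some family and is disjoint from those kept before. Whatever the earlier draws, the next tuple is kept and lies in a given family with probability at least $\gamma-t^2\nu\ge\gamma/2$. So the number kept from this family dominates a binomial variable with mean at least $2\nu^2n$. Hoeffding's inequality and a union bound finish the proof.
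\end{proof}

\subsection{Cloning}
The following is a counting form of a theorem of Erd\H os~\cite{Erdos}, with its usual proof.

\begin{lemma}\label{lem:erdos}
Let $1/M_0\ll\gamma,1/t,1/m$. Let $Z_1,\dots,Z_t$ be finite sets of size at least $M_0$, not necessarily disjoint, and let $\mathcal F\subseteq Z_1\times\dots\times Z_t$ have density at least $\gamma$. Form $Z_i'$ by drawing $m$ elements from $Z_i$, all draws being uniform and independent. With probability at least $\gamma^{m^t}/2$, the $Z_i'$ are disjoint $m$-sets and $Z_1'\times\dots\times Z_t'\subseteq\mathcal F$.
\end{lemma}

\begin{proof}
Let $p_i$ be the probability that the product lies in $\mathcal F$ when we make $m$ draws in each of the first $i$ coordinates and one draw in each of the others. Then $p_0\ge\gamma$. Condition on the draws outside coordinate $i$, and let $X$ be the probability that a single draw in coordinate $i$ succeeds. By Jensen's inequality, $p_i=\E[X^m]\ge(\E X)^m=p_{i-1}^m$. Hence $p_t\ge\gamma^{m^t}$. The probability that some two draws coincide is at most $(tm)^2/M_0$.
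\end{proof}

A \emph{greedy procedure} with \emph{pools} $Z_1,\dots,Z_t\subseteq V$ picks $z_1\in Z_1,\dots,z_t\in Z_t$ in turn, with at least $\alpha|Z_i|/10$ options for $z_i$ whatever the earlier picks. The picks need not be distinct. The next lemma lets us ignore injectivity in such constructions.

\begin{lemma}[Cloning lemma]\label{lem:clone}
Let $1/M_0\ll1/t,1/m$. Let $F$ be an $r$-graph, let $\varphi$ map all but at most $m$ of its vertices injectively to $V$, and give each remaining vertex $x$ a label $\pi(x)\in[t]$. Consider a greedy procedure whose pools $Z_1,\dots,Z_t$ have size at least $M_0$ and avoid the image of $\varphi$. Suppose that for every outcome, extending $\varphi$ by $x\mapsto z_{\pi(x)}$ sends each edge of $F$ onto an edge of $K$. Then $\varphi$ extends to an embedding of $F$ in $K$ that sends each labelled vertex $x$ into $Z_{\pi(x)}$.
\end{lemma}

\begin{proof}
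The outcomes have density at least $(\alpha/10)^t$. So Lemma~\ref{lem:erdos} gives disjoint $m$-sets $Z_i'\subseteq Z_i$ whose product consists of outcomes. Send the labelled vertices $x$ to distinct vertices of the respective sets $Z'_{\pi(x)}$. By the hypothesis, no label occurs twice in an edge of $F$. Thus on each edge our map agrees with the map given by some outcome.
\end{proof}

\section{Connections}\label{sec:connections}

We first connect ordered edges. The recursion is that of the Tower of Hanoi.

\begin{lemma}\label{lem:switch}
Let $R$ be rich and let $\mathbf a,\mathbf b$ be ordered edges of $K$. A greedy procedure with $2^r-r-1$ picks from $R$ yields ordered edges $\mathbf a=\mathbf a^1,\mathbf a^2,\dots,\mathbf a^{2^r}=\mathbf b$ of $K$ such that consecutive ones differ in at most one coordinate. Each entry of each $\mathbf a^\ell$ is a pick or an entry of $\mathbf a$ or $\mathbf b$, according to a pattern that depends only on $r$.
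\end{lemma}

\begin{proof}
We show by induction on $j$ that if $a_i=b_i$ for all $i>j$, then $2^j-j-1$ picks give such a sequence with $2^j$ terms. This is trivial for $j\le1$. For $j\ge2$, pick
\[ z_i\in R\cap N(\{z_1,\dots,z_{i-1},a_j,\dots,a_r\})\cap N(\{z_1,\dots,z_{i-1},b_j,\dots,b_r\}) \]
for $i=1,\dots,j-1$. The two cliques have the same size, less than $r$, and differ in at most one vertex. So there are at least $\alpha|R|/10$ options each time. The ordered edges
\[ \mathbf a'=(z_1,\dots,z_{j-1},a_j,\dots,a_r)\quad\text{and}\quad\mathbf b'=(z_1,\dots,z_{j-1},b_j,\dots,b_r) \]
agree outside coordinate $j$. By induction, go from $\mathbf a$ to $\mathbf a'$ and from $\mathbf b'$ to $\mathbf b$, and concatenate the two sequences.
\end{proof}

\begin{lemma}[Connecting lemma]\label{lem:connect}
Any two disjoint tight paths $P,P'$ in $K$ can be joined into a tight path $PSP'$, where $S$ consists of $r2^r$ vertices from any given rich set $R$ avoiding them. In the same way, a single tight path can be closed into a tight cycle.
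\end{lemma}

\begin{proof}
For the second statement put $P'=P$. Greedily pick $a_1,\dots,a_r\in R$ to continue $P$ forwards, each forming an edge with the preceding $r-1$ vertices. Likewise pick $b_r,\dots,b_1\in R$ to continue $P'$ backwards. Apply Lemma~\ref{lem:switch} to $\mathbf a$ and $\mathbf b$, and consider the sequence
\[ P\,\mathbf a^1\mathbf a^2\cdots\mathbf a^{2^r}P'. \]
Any $r$ consecutive entries of $\mathbf a^\ell\mathbf a^{\ell+1}$ use each coordinate once. Since $\mathbf a^\ell$ and $\mathbf a^{\ell+1}$ differ in at most one coordinate, these entries form one of those two edges. So for every outcome, any $r$ consecutive entries of the whole sequence form an edge of $K$. Label each of the $r2^r$ middle positions by the pick that occupies it, and apply Lemma~\ref{lem:clone}.
\end{proof}

\section{Almost perfect box matching}\label{sec:matching}

A \emph{box} is a tuple $B=(B_1,\dots,B_r)$ of disjoint subsets of $V$, its \emph{parts}, such that every transversal is an edge of $K$. It is an \emph{$M$-box} if all its parts have size $M$.

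\begin{lemma}[Matching lemma]\label{lem:match}
Let $M\in\mathbb N$ and $0<\eta\le1/2$ be constants. Every $U\subseteq V$ with $|U|\ge(1-\alpha/2)n$ can be partitioned into $M$-boxes and a set $R$ of size at most $2\eta n$, such that $R$ is rich even after the deletion of any set of at most $\alpha\eta n/5$ vertices.
\end{lemma}

\begin{proof}
Let $\eps\ll\eta,1/M$ and $s=\lceil\eps n\rceil$. Order $U$ at random. By Hoeffding's inequality and a union bound, there is an ordering in which
\begin{equation}\label{eq:interval}
|N\cap I|\ge\frac{|N\cap U|}{|U|}\,|I|-s\qquad\text{for all $N\in\mathcal N$ and all intervals $I$.}
\end{equation}
Set aside the set $R_0$ of the last $\lfloor\eta n\rfloor$ vertices, and identify the others, in order, with $1,\dots,u$.

To make sure that the process below never gets stuck, we add all integers greater than $u$ as \emph{dummies}. Call a set $X$ of positive integers \emph{admissible} if $X\cap[u]$ is a clique. By Lemma~\ref{lem:degree}\ref{it:single}, a clique $Q$ with $|Q|\le j<r$ has $|N(Q)\cap U|\ge(1-j/r)|U|$. Since dummies can always be added,~\eqref{eq:interval} gives the following.
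\begin{equation}\label{eq:admissible}
\parbox{0.82\linewidth}{If $X$ is admissible and $|X|=j<r$, then every finite interval $I$ of positive integers has at least $(1-j/r)|I|-s$ elements $y$ with $X\cup\{y\}$ admissible.}
\end{equation}

\smallskip\noindent\emph{Step 1: Finding one early box.}
Let $W$ be any set of at most $n$ positive integers, regarded as used. Put $x_0=0$. For $j=0,\dots,r-1$, let $x_{j+1}$ be any of the $s$ smallest unused integers $y>x_j$ for which $\{x_1,\dots,x_j,y\}$ is admissible. The interval $(x_j,x_{j+1}]$ contains at most $s$ such integers, so by~\eqref{eq:admissible},
\[ |W\cap(x_j,x_{j+1}]|\ge(1-j/r)(x_{j+1}-x_j)-2s. \]
When we sum over $j$, each of $x_1,\dots,x_r$ receives the coefficient $1/r$. Therefore
\begin{equation}\label{eq:early}
\frac{x_1+\dots+x_r}r\le|W|+2rs.
\end{equation}
In particular, all $s^r$ possible tuples $(x_1,\dots,x_r)$ lie in $[2rn]^r$, where they have density at least $(\eps/2r)^r$. Lemma~\ref{lem:erdos} gives disjoint $M$-sets $B_1,\dots,B_r$ whose product consists of such tuples. These sets avoid $W$, and they form an $M$-box unless they contain a dummy. Averaging~\eqref{eq:early} over the product shows that their $rM$ elements have mean at most $|W|+2rs$.

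\smallskip\noindent\emph{Step 2: Counting the dummies.}
Start with $W=\emptyset$ and apply Step~1 exactly $\lfloor u/(rM)\rfloor$ times, each time adding $B_1\cup\dots\cup B_r$ to $W$. The final size $w$ of $W$ satisfies $u-rM<w\le u$, and the bound on the means gives
\[ \sum_{x\in W}x\le(1+2+\dots+w)+2rsn. \]
On the other hand, every element of $W$ is at least its rank in $W$. If $W$ contains $d$ dummies, then the $i$th smallest of them has rank $w-d+i$ and value at least $w+i$. Hence
\[ \sum_{x\in W}x\ge(1+2+\dots+w)+d^2. \]
It follows that $d\le\sqrt{2rsn}$.

Discard the at most $d$ rounds that used a dummy. The other rounds give disjoint $M$-boxes that cover all but at most $rM(d+1)\le\eta n$ elements of $[u]$. Let $R$ consist of these uncovered elements and $R_0$, so that $|R|\le2\eta n$. Every $N\in\mathcal N$ has $|N\cap U|\ge\alpha n/2$, and thus $|N\cap R_0|\ge2\alpha\eta n/5$ by~\eqref{eq:interval}. After the deletion of at most $\alpha\eta n/5$ vertices from $R$, at least $\alpha\eta n/5\ge\max\{\sqrt n,\alpha|R|/10\}$ vertices of $N$ remain in it.
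\end{proof}

\section{Powers of tight Hamilton cycles}\label{sec:cycle}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Choose $1/n\ll1/M\ll\eta\ll\nu\ll\alpha$. We find a tight Hamilton cycle in $K$.

\smallskip\noindent\emph{Step 1: An absorbing path.}
A tight path $v_1\cdots v_{2r-2}$ \emph{absorbs} a vertex $v$ if $v_1\cdots v_{r-1}\,v\,v_r\cdots v_{2r-2}$ is also a tight path. Given $v$, we obtain such a path by choosing distinct vertices in turn with
\begin{align*}
v_i&\in N(\{v,v_1,\dots,v_{i-1}\})&&\text{for }1\le i<r,\\
v_i&\in N(\{v_{i-r+1},\dots,v_{i-1}\})\cap N(\{v,v_{i-r+2},\dots,v_{i-1}\})&&\text{for }r\le i\le2r-2.
\end{align*}
So by Lemma~\ref{lem:degree}\ref{it:common}, at least $(\alpha n/2)^{2r-2}$ paths absorb $v$. Lemma~\ref{lem:sample} gives a set $\mathcal A$ of at most $\nu n$ disjoint tight paths such that every vertex is absorbed by at least $\nu^2n$ of them. Join them into one tight path $P$ by Lemma~\ref{lem:connect}. This involves at most $(2r+r2^r)\nu n\le\alpha n/2$ vertices in total, so the set of available vertices is rich throughout.

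\smallskip\noindent\emph{Step 2: An almost spanning cycle.}
Apply Lemma~\ref{lem:match} to partition $V\setminus V(P)$ into $M$-boxes and a set $R$. Each box has a spanning tight path, which visits its parts cyclically. By Lemma~\ref{lem:connect}, join these paths and $P$ into a tight cycle, using vertices of $R$. This takes at most $r2^r(n/M+1)\le\alpha\eta n/5$ vertices, so the unused part of $R$ stays rich.

\smallskip\noindent\emph{Step 3: Absorption.}
The cycle misses at most $2\eta n\le\nu^2n$ vertices. So we can greedily assign to each of them its own path in $\mathcal A$ that absorbs it. Inserting each vertex in the middle of its path gives a tight Hamilton cycle.
\end{proof}

\section{Hypergraphs with bounded tree-width}\label{sec:tree}

\subsection{Hypertrees}
Let $T$ be an $r$-tree with $\Delta_1(T)\le\Delta$. We identify $T$ with its edge set, on which the parent relation defines a rooted tree. The following facts are immediate from the definition.
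\begin{enumerate}[label=(T\arabic*)]
\item\label{T:colour} There is a colouring $c\colon V(T)\to[r]$ in which every edge has all $r$ colours: give each new vertex the colour of the vertex it replaces.
\item\label{T:line} If a vertex $x$ lies in an edge $f$, then $f$ equals or descends from the first edge containing $x$, and all edges in between contain $x$. So these two edges are fewer than $\Delta$ generations apart.
\item\label{T:children} Every edge has at most $r\Delta$ children.
\end{enumerate}

In Theorem~\ref{thm:tree}, the $r$-tree may have more vertices than $G$. We first dispose of this possibility.

\begin{lemma}\label{lem:spanning}
If a $k$-graph $G$ on $n\ge r$ vertices admits $T$, then it admits an $r$-tree with vertex set $V(G)$ whose maximum degree is bounded in terms of $r$ and $\Delta$.
\end{lemma}

\begin{proof}
List $V(G)$ as $v_1,\dots,v_n$ in order of appearance in $T$. Let $S_i$ be the set of all $v_j$ with $j<i$ that share an edge of $T$ with $v_i$. By~\ref{T:line}, $S_i$ lies in the first edge containing $v_i$. Hence $|S_i|<r$, and if $v_j$ is the last vertex of $S_i$, then $S_i\subseteq S_j\cup\{v_j\}$.

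Grow a new $r$-tree from the root $\{v_1,\dots,v_r\}$. For each $i>r$, take as parent the most recent edge containing $S_i$, and replace its earliest vertex outside $S_i$ with $v_i$. Inductively, every set $S_j\cup\{v_j\}$ lies in an edge. So the required parent always exists, and $G$ admits the resulting $r$-tree.

An edge serves as parent at most once for each of its subsets, so it has at most $2^r$ children. Along a line of descent, a vertex $y$ survives the step that adds $v_i$ only if $y\in S_i$ or a vertex earlier than $y$ is dropped. The former happens at most $r\Delta$ times and the latter at most $r-1$ times. This bounds the degree of $y$.
\end{proof}

\subsection{Embedding trees}
An \emph{initial subtree} of $T$ is a set of edges that contains the root and is closed under taking parents. A \emph{piece} with \emph{anchor} $e$ is a set $P$ of proper descendants of $e$, each having its parent in $P\cup\{e\}$. The \emph{depth} of an edge of $P$, and of its new vertex, is the number of generations by which the edge lies below $e$. The vertices of $e$ have depth $0$. By~\ref{T:line},
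\begin{equation}\label{eq:depth}
\text{the vertices of an edge of depth $d$ have depths in $(d-\Delta,d]$.}
\end{equation}
Put $h=2^r\Delta$ and $C=(r\Delta)^{h+2\Delta+1}$. By~\ref{T:children}, an edge has at most $C$ descendants within $h+2\Delta$ generations. The next lemma steers all but $C$ new vertices of a piece into any given box.

\begin{lemma}\label{lem:steer}
Let $1/M_0\ll1/\Delta$, and let $\varphi$ embed an initial subtree $T'$ in $K$. Let $P\subseteq T\setminus T'$ be a piece with anchor in $T'$ and with $n_i$ new vertices of colour $i$. Let $R$ be a rich set and $B$ a box with $|B_i|\ge n_i+M_0$ for all $i$, both avoiding the image of $\varphi$. Then $\varphi$ extends to an embedding of $T'\cup P$, using only further vertices from $R$ and $B$, in which every vertex $x$ of depth greater than $h$ is sent into $B_{c(x)}$.
\end{lemma}

\begin{proof}
Say that a vertex of depth $d$ has \emph{level} $\lceil d/\Delta\rceil$. By~\eqref{eq:depth}, each edge of $P$ lies within two consecutive levels, and each edge of depth $\Delta$ lies in level $1$.

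Consider the following greedy procedure. Pick any $\mathbf b\in B_1\times\dots\times B_r$. Go through the edges of $P$ of depth at most $\Delta$, parents first. For each, pick the image of its new vertex in $R\cap N(Q)$, where $Q$ is the image of its other $r-1$ vertices. Then, for each edge $f\in P$ of depth $\Delta$, order the image of $f$ by colour to get $\mathbf a$, and use Lemma~\ref{lem:switch} to obtain $\mathbf a=\mathbf a^1,\dots,\mathbf a^{2^r}=\mathbf b$. Send each vertex $x$ of level $\ell\le2^r$ that is new in a proper descendant of $f$ to $a^\ell_{c(x)}$. The same formula holds for $x\in f$, with $\ell=1$.

An edge below $f$ of depth at most $h$ has one vertex of each colour and lies within two levels $\ell$ and $\ell+1\le2^r$. So it is sent onto $\mathbf a^\ell$ or $\mathbf a^{\ell+1}$. We made at most $r+C+2^rC$ picks and placed at most $C$ vertices. Thus Lemma~\ref{lem:clone} extends $\varphi$ to an embedding of all edges of $P$ of depth at most $h$, with each vertex $x$ of level $2^r$ sent into $B_{c(x)}$.

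Send the remaining vertices $x$ to distinct unused vertices of the respective parts $B_{c(x)}$, which is possible as $M_0\ge C$. Each remaining edge lies in levels at least $2^r$, so its image is a transversal of $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

\begin{proof}
By Lemma~\ref{lem:spanning}, after increasing $\Delta$ we may assume that $T$ has $n$ vertices. It suffices to embed $T$ in $K$. Take $M_0$ from Lemma~\ref{lem:steer}, put $m=C+M_0$, and choose
\[ 1/n\ll1/M\ll1/L\ll\eta\ll\nu\ll1/m. \]

\smallskip\noindent\emph{Step 1: Cutting the tree.}
Repeatedly take a deepest edge with at least $L$ remaining proper descendants, and cut these off as a piece. When no such edge is left, let the remaining edges other than the root form a last piece. By~\ref{T:children}, each piece has at most $r\Delta L$ edges. List the pieces in reverse order as $P_1,\dots,P_p$, where $p\le n/L+1$. The root together with $P_1,\dots,P_i$ forms an initial subtree $T_i$, which contains the anchor of $P_{i+1}$. Fix $q$ with $\alpha n/5\le|T_q|\le\alpha n/4$.

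\smallskip\noindent\emph{Step 2: Finding absorbers.}
Let $Q$ be a clique of size $r-1$ and let $v\in V$. An $m$-box $A$ \emph{absorbs} $(Q,v)$ if $A_1\subseteq N(Q)$ and $v$ forms an edge of $K$ with every transversal of $A_2,\dots,A_r$. By Lemma~\ref{lem:degree}\ref{it:common}, there are at least $(\alpha n)^r$ ways to choose $a_1\in N(Q)$ and then
\[ a_j\in N(\{a_1,a_2,\dots,a_{j-1}\})\cap N(\{v,a_2,\dots,a_{j-1}\})\qquad\text{for }j=2,\dots,r. \]
By Lemma~\ref{lem:erdos}, at least $\frac12\alpha^{rm^r}n^{rm}$ tuples in $V^{rm}$ therefore list, part by part, an $m$-box absorbing $(Q,v)$. Lemma~\ref{lem:sample} gives a set $\mathcal A$ of at most $\nu n$ disjoint $m$-boxes such that each pair $(Q,v)$ is absorbed by at least $\nu^2n$ of them.

\smallskip\noindent\emph{Step 3: Covering the absorbers.}
We find an embedding $\varphi$ of $T_q$ and, for each $A\in\mathcal A$, a vertex $y_A$ of $T_q$ such that
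\begin{equation}\label{eq:covered}
\text{$\varphi(y_A)\in A_1$, and every edge of $T_q$ containing $y_A$ is sent to a transversal of $A$.}
\end{equation}
Embed the root greedily outside the boxes of $\mathcal A$, and treat these boxes one at a time, adding at most $C$ edges for each. Suppose that the initial subtree $T'\subseteq T_q$ is embedded and that $A$ is next. Since $(C+1)|T'|\le(C+1)(1+C\nu n)<|T_q|$, some $f\in T_q\setminus T'$ lies exactly $h+\Delta$ generations below its nearest ancestor $e$ in $T'$. Let $y_A$ be the new vertex of $f$. Let $P$ consist of the edges of $T_q\setminus T'$ that have $e$ as their nearest ancestor in $T'$ and lie at most $h+2\Delta$ generations below it.

Apply Lemma~\ref{lem:steer} to the piece $P$, the rich set of all unused vertices outside the boxes of $\mathcal A$, and the box $A$, with its parts reordered so that $A_1$ receives the colour of $y_A$. By~\ref{T:line} and~\eqref{eq:depth}, every edge of $T_q$ containing $y_A$ lies in $P$ and has only vertices of depth greater than $h$. This gives~\eqref{eq:covered}. Once all boxes are treated, embed the rest of $T_q$ greedily by Lemma~\ref{lem:degree}\ref{it:common}.

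If $y_A$ lies in an edge outside $T_q$, then by~\ref{T:line} it lies in the anchor of some $P_i$. Delete the at most $rp$ such boxes $A$ from $\mathcal A$. Each pair $(Q,v)$ is still absorbed by at least $\nu^2n/2$ boxes.

\smallskip\noindent\emph{Step 4: An almost spanning embedding.}
Apply Lemma~\ref{lem:match} to partition the vertices outside the image of $\varphi$ into $M$-boxes and a set $R$. Put $L'=r\Delta L+M_0$. We embed $P_{q+1},P_{q+2},\dots$ in order, working through the boxes one at a time.

While every part of the current box has at least $L'$ unreserved vertices, take the next piece, with $n_i$ new vertices of colour $i$. Assign the colours to distinct parts, matching larger values of $n_i$ to parts with more unreserved vertices. Reserve $n_i+M_0\le L'$ vertices for colour $i$ in its part. Embed the piece by Lemma~\ref{lem:steer}, using the box just reserved and the unused part of $R$. The latter stays rich, since at most $Cp\le\alpha\eta n/5$ vertices of $R$ are ever used.

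The numbers of unreserved vertices in two parts of a box never differ by more than $L'$. Indeed, if $0\le a-a'\le L'$ and $0\le b-b'\le L'$, then $|(a-b)-(a'-b')|\le L'$. So when we leave a box, each of its parts has fewer than $2L'$ unreserved vertices. Also, each piece leaves at most $rM_0+C$ of its reserved vertices unused. If the pieces run out, we are done. Otherwise the boxes run out, and the number of unused vertices of $V$ is at most
\[ |R|+2L'n/M+(rM_0+C)p\le3\eta n<\nu^2n/2. \]

\smallskip\noindent\emph{Step 5: Absorption.}
We add the fewer than $\nu^2n/2$ remaining edges of $T$ one at a time, parents first, spending one box of $\mathcal A$ on each. Let $g$ be the next edge, let $x$ be its new vertex, let $Q=\varphi(g\setminus\{x\})$, and let $v\in V$ be unused. Some unspent $A\in\mathcal A$ absorbs $(Q,v)$. Send $x$ to the current image of $y_A$, and move $y_A$ to $v$.

The edge $g$ is now embedded, because $y_A\notin g$ and $A_1\subseteq N(Q)$. The edges containing $y_A$ remain embedded, by~\eqref{eq:covered} and the choice of $A$. Since the boxes of $\mathcal A$ are disjoint,~\eqref{eq:covered} persists for all unspent boxes. So the process ends with an embedding of $T$ in $K$.
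\end{proof}

\end{document}
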